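\documentclass[11pt, reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\He}{\mathcal{H}_{-\varepsilon}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Long-range divisible sandpiles: a short proof]{A short proof of the scaling limit of long-range divisible sandpiles on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{CJR}, Chiarini, Jara and Ruszel showed that the odometer of the $\alpha$-long-range divisible sandpile on the torus, built from i.i.d.\ weights of finite variance, scales to the fractional Gaussian field with parameter $\gamma=\min\{\alpha,2\}$. We give a short, self-contained proof for every dimension and every $\alpha>0$, and we correct the normalisation in the statement. Each Fourier coefficient of the interpolated odometer is exactly a deterministic multiplier times a Fourier coefficient of the weights. It is enough to know that the multipliers are bounded and converge pointwise, and both facts follow from one limit at the origin, with no rate of convergence. As a side result, we determine the exact range of Sobolev spaces in which the convergence holds.
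\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The divisible sandpile of Levine and Peres \cite{LP} places a real amount of mass on each vertex of a graph. A vertex holding more than one unit passes its excess on, according to the jump probabilities of a random walk. The total mass that leaves each vertex is called the \emph{odometer}. For random initial masses it is a random interface, and one may ask for its scaling limit.

For nearest neighbour jumps and Gaussian masses, Levine, Murugan, Peres and Ugurcan \cite{LMPU} identified the odometer with a shifted discrete bi-Laplacian field. Cipriani, Hazra and Ruszel \cite{CHR} proved that on the torus it converges to the continuum bi-Laplacian field, for any i.i.d.\ weights of finite variance. Heavy-tailed weights were treated in \cite{CHRheavy} and correlated Gaussian weights in \cite{CGR}. Chiarini, Jara and Ruszel \cite{CJR} considered jump probabilities proportional to $\|z\|^{-d-\alpha}$. Their main theorem, Theorem~3.4 in \cite{CJR}, identifies the limit as the fractional Gaussian field with parameter $\gamma=\min\{\alpha,2\}$.

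The proof in \cite{CJR} follows the scheme of \cite{CHR} and is written out for $\alpha<2$. It first establishes rates of convergence for the eigenvalues of the discrete fractional Laplacian. The limiting variance is computed from these rates, a discretisation estimate and a mollification, in several ranges of $\alpha$. Gaussianity comes from the method of moments, and tightness from Rellich's theorem and a second mollification. Finally, a truncation of the weights removes the assumption that all moments exist.

The purpose of this note is to prove the theorem without these steps. We obtain it as Theorem~\ref{thm-main}, under the same hypotheses and in a larger range of Sobolev spaces. The deterministic prefactor printed in \cite{CJR} has to be corrected, as explained in Remark~\ref{rem-normalisation}. One more estimate gives the optimal range of spaces in Proposition~\ref{prop-sharp}. We do not revisit the other results of \cite{CJR}, namely the bounds on the expected odometer and the error terms for the eigenvalues.

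Let us describe the two observations behind the proof. Firstly, if the piecewise constant odometer field $\Xi^\alpha_n$ is tested against a character instead of a general smooth function, there is no discretisation error. For every non-zero $w\in\Z^d$,
\[
  \widehat{\Xi^\alpha_n}(w)=m_n(w)\,\xi_n(w),
\]
where $m_n(w)$ is an explicit number and $\xi_n(w)$ is a sum of independent variables with total variance one. If $m_n(w)\to\|w\|^{-\gamma}$, the central limit theorem handles any finite set of frequencies. If the $m_n(w)$ are bounded, the other frequencies are negligible in mean square. Secondly, the eigenvalues on all the discrete tori are values of a single continuous function $\Lambda$, which vanishes on $[-\frac12,\frac12]^d$ only at the origin. Its leading term there gives the limit of $m_n(w)$. By compactness, the same leading term also gives the uniform bound.

The individual tools are classical, and several have been used for related fields. The Fourier diagonalisation of the odometer is in \cite{LMPU,CHR,CJR}, and the stabilisation lemma is the least action argument of \cite{LMPU}. The exact average of a character over a cell is used for Gaussian polyharmonic fields by Dello Schiavo, Herry, Kopfer and Sturm \cite{DHKS}. Characteristic functions replace moments in \cite{CHRheavy}, and Bou-Rabee and Panagiotis \cite[Proposition~5.7]{BP} use the Lindeberg--Feller theorem for a membrane limit in dimension four. A pointwise spectral limit together with a uniform bound is the hypothesis in \cite{CGR}, and also in the recent central limit theorem for stationary fields of Coppini and Ruszel \cite{CR}, which assumes moments of all orders and proceeds through cumulants and tightness. The behaviour of $\Lambda$ near the origin is familiar from the theory of long-range walks, see for instance \cite{CS,CJRedge}. We use none of these papers as an input. The only limit theorems we need are dominated convergence, L\'evy's continuity theorem, Slutsky's lemma and the portmanteau theorem.

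Section~\ref{sec-not} introduces the model and the limiting field. The results are stated in Section~\ref{sec-res}, with remarks on the normalisation and on other jump laws. They are proved in Section~\ref{sec-proofs}.

\section{Notation and definitions}\label{sec-not}

Fix $d\ge1$ and $\alpha>0$, and put $\gamma:=\min\{\alpha,2\}$. We write $o$ for the origin, $\|\cdot\|$ for the Euclidean norm and $e_1,\dots,e_d$ for the canonical basis of $\R^d$. Let $\T^d:=\R^d/\Z^d$, and let $B(y,r)\subset\T^d$ be the cube with centre $y$ and side $2r$. For $n\ge3$, the discrete torus is $\Z^d_n:=[-\frac n2,\frac n2)^d\cap\Z^d$, and functions on it are extended periodically to $\Z^d$. Positive constants $c,C$ depend only on $d$, $\alpha$ and the Sobolev exponent.

\subsection{The long-range divisible sandpile}

The jump law on $\Z^d$ is given by $p(o):=0$ and $p(z):=c^{(\alpha)}\|z\|^{-d-\alpha}$ for $z\ne o$, where $c^{(\alpha)}$ makes $p$ a probability. The discrete fractional Laplacian, written $(-\Delta)^{\alpha/2}_n$ in \cite{CJR}, acts on functions on $\Z^d_n$ by
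\[
  L_nf(x):=f(x)-\sum_{z\in\Z^d}p(z)f(x+z).
\]
At each time step every site emits its excess over $1$, which is distributed according to $p$. In formulas, this reads as follows.

\begin{definition}\label{def-odometer}
Given $s_0:\Z^d_n\to\R$, set $u_0:=0$ and, for $t=0,1,2,\dots$,
\[
  s_t=s_0-L_nu_t,\qquad u_{t+1}:=u_t+(s_t-1)^+.
\]
The odometer of $s_0$ is the increasing limit $u_\infty:=\lim_{t\to\infty}u_t$.
\end{definition}

\subsection{Fourier analysis on the torus}

For $w\in\Z^d$ let $\phi_w(y):=e^{2\pi i w\cdot y}$. For $F$ on $\T^d$ and $f$ on $\Z^d_n$ we write
\[
  \widehat F(w):=\int_{\T^d}F(y)\phi_{-w}(y)\dd y,
  \qquad
  \widehat f(w):=\frac1{n^d}\sum_{x\in\Z^d_n}f(x)\phi_{-w}(x/n).
\]
Both are defined for all $w\in\Z^d$, the second being $n$-periodic. As $p$ is symmetric,
\begin{equation}\label{eq-symbol}
  \widehat{L_nf}(w)=\Lambda(w/n)\widehat f(w),
  \qquad\text{where}\quad
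  \Lambda(\theta):=\sum_{z\in\Z^d}p(z)\big(1-\cos(2\pi z\cdot\theta)\big).
\end{equation}
The function $\Lambda$ is continuous on $\R^d$, is $\Z^d$-periodic and vanishes on $\Z^d$. The terms $z=e_1,\dots,e_d$ show that it is positive elsewhere. In particular, the range of $L_n$ consists exactly of the functions with zero sum.

\subsection{Sobolev spaces and fractional Gaussian fields}

For $\varepsilon\in\R$, let $\He$ be the Hilbert space of real distributions $F$ on $\T^d$, modulo constants, such that
\[
  \|F\|_{\He}^2:=\sum_{w\in\Z^d\setminus\{o\}}\|w\|^{-4\varepsilon}|\widehat F(w)|^2<\infty.
\]
This is the convention of \cite{CJR}; the usual Sobolev order of $\He$ is $-2\varepsilon$.

Let $W$ be white noise on $\T^d$, that is, the centred Gaussian process with $\E[W(f)W(g)]=\int fg$ for real $f,g\in L^2(\T^d)$, extended linearly to complex functions. Its Fourier coefficients $\xi(w):=W(\phi_{-w})$ are orthonormal. The \emph{fractional Gaussian field} fGF$_\gamma(\T^d)$ is
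\begin{equation}\label{eq-fgf}
  \Xi^\gamma:=\sum_{w\ne o}\|w\|^{-\gamma}\xi(w)\phi_w.
\end{equation}
Since $\E\|\Xi^\gamma\|^2_{\He}=\sum_{w\ne o}\|w\|^{-4\varepsilon-2\gamma}$, it is a random element of $\He$ when $\varepsilon>\frac d4-\frac\gamma2$. It is centred and Gaussian, and for real mean zero $f,g\in C^\infty(\T^d)$,
\begin{equation}\label{eq-cov}
  \E\big[(\Xi^\gamma,f)(\Xi^\gamma,g)\big]
  =\sum_{w\ne o}\|w\|^{-2\gamma}\widehat f(w)\overline{\widehat g(w)}.
\end{equation}
It is therefore the limiting field of \cite{CJR}.

\section{Results}\label{sec-res}

\subsection{Stabilisation}

All we need from the dynamics is the following long-range version of Lemma~7.1 in \cite{LMPU}.

\begin{lemma}\label{lem-stab}
If $\sum_{x\in\Z^d_n}s_0(x)=n^d$, then $u_\infty$ is finite and $L_nu_\infty=s_0-1$.
\end{lemma}

\subsection{Scaling limit of the odometer}

Let $\omega_d:=2\pi^{d/2}/\Gamma(d/2)$ be the area of the unit sphere in $\R^d$, and define $\kappa_\alpha\in(0,\infty)$ by
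\begin{equation}\label{eq-kappa}
  \kappa_\alpha:=
  \begin{cases}
    \displaystyle c^{(\alpha)}\int_{\R^d}\frac{1-\cos(2\pi y_1)}{\|y\|^{d+\alpha}}\dd y, & \text{if }\alpha<2,\\[3mm]
    \displaystyle \frac{2\pi^2}{d}\,c^{(2)}\omega_d, & \text{if }\alpha=2,\\[3mm]
    \displaystyle \frac{2\pi^2}{d}\sum_{z\in\Z^d}p(z)\|z\|^2, & \text{if }\alpha>2.
  \end{cases}
\end{equation}

\begin{theorem}\label{thm-main}
Let $d\ge1$ and $\alpha>0$. Let $(\sigma(x))_{x\in\Z^d_n}$ be i.i.d.\ with a fixed law of variance $1$, and let $u_\infty$ be the odometer of
\[
  s_0(x)=1+\sigma(x)-\frac1{n^d}\sum_{y\in\Z^d_n}\sigma(y).
\]
Define a field on $\T^d$ by
\[
  \Xi^\alpha_n:=b_\alpha(n)\sum_{x\in\Z^d_n}u_\infty(x)\mathbf 1_{B(\frac xn,\frac1{2n})},
  \qquad
  b_\alpha(n):=
  \begin{cases}
    \kappa_\alpha\,n^{\frac d2-\gamma}, & \text{if }\alpha\ne2,\\
    \kappa_2\,n^{\frac d2-2}\log n, & \text{if }\alpha=2.
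  \end{cases}
\]
Then, as $n\to\infty$, $\Xi^\alpha_n$ converges in law to $\Xi^\gamma$ in $\He$ for every $\varepsilon>\frac d4$.
\end{theorem}

This covers the range $\varepsilon>\max\{\frac\gamma2+\frac d4,\frac d2\}$ of \cite{CJR}. Pairing with a smooth mean zero function is continuous on $\He$, so the variables $(\Xi^\alpha_n,f)$ converge jointly to centred Gaussians with covariance \eqref{eq-cov}. The next statement is a complement and is not used in the proof of the theorem.

\begin{proposition}\label{prop-sharp}
The convergence in Theorem~\ref{thm-main} holds in $\He$ if and only if $\varepsilon>\max\{\frac d4-\frac\gamma2,-\frac14\}$.
\end{proposition}

\begin{remark}\label{rem-normalisation}
In the arXiv version of \cite{CJR}, the theorem is printed with a prefactor $a_\alpha(n)/\tilde c^{(\alpha)}$ in place of $b_\alpha(n)$. It needs three corrections.
\begin{enumerate}
  \item The constant must multiply the odometer, as it does in Section~4.3 of \cite{CJR}, rather than divide it.
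  \item The constant $\kappa_\alpha$ equals $\tilde c^{(\alpha)}$ for $\alpha<2$, where the latter is defined as a limit of rescaled eigenvalues. However, $\kappa_2=4\tilde c^{(2)}$, and $\kappa_\alpha=2\tilde c^{(\alpha)}$ for $\alpha>2$.
  \item At $\alpha=2$, the factor $\sqrt{\log n}$ in $a_2(n)$ must be $\log n$.
\end{enumerate}
These changes are forced, and nothing is lost by making them. The printed field is a deterministic multiple of ours, so by Theorem~\ref{thm-main} it converges to $(\kappa_\alpha\tilde c^{(\alpha)})^{-1}\Xi^\gamma$ if $\alpha\ne2$, and to zero if $\alpha=2$. As a check, for $d=\alpha=1$ the series \eqref{eq-symbol} sums to $\Lambda(\theta)=6\theta(1-\theta)$ on $[0,1]$. Then $\E|\widehat{u_\infty}(1)|^2=n^{-1}\Lambda(1/n)^{-2}\sim n/36$, in agreement with $b_1(n)=6n^{-1/2}$, whereas the printed prefactor is $n^{-1/2}/6$.
\end{remark}

\begin{remark}\label{rem-general}
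The explicit form of $p$ is used only for the positivity of $\Lambda$ off $\Z^d$ and for the limit \eqref{eq-limit} below. Let $p$ be any symmetric law whose support generates $\Z^d$, so that the positivity holds. Suppose that its random walk $(X_k)$ satisfies $k^{-1/\gamma}X_k\to Y$ in law, where $\E e^{2\pi i\theta\cdot Y}=e^{-\kappa\|\theta\|^\gamma}$ with $\kappa>0$ and $\gamma\in(0,2]$. The characteristic functions converge locally uniformly, and taking logarithms gives $k\Lambda(k^{-1/\gamma}\zeta)\to\kappa\|\zeta\|^\gamma$ uniformly for $\|\zeta\|\le1$. The choice $k=\lfloor\|\theta\|^{-\gamma}\rfloor$, $\zeta=k^{1/\gamma}\theta$ yields $\Lambda(\theta)\sim\kappa\|\theta\|^\gamma$ as $\theta\to o$. Hence Theorem~\ref{thm-main} and Proposition~\ref{prop-sharp} hold for this walk, with prefactor $\kappa n^{d/2-\gamma}$. This is the extension proposed in Remark~2 of \cite{CJR}, for the normal domain of attraction of a rotation invariant stable law.
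\end{remark}

\section{Proofs}\label{sec-proofs}

\subsection{The eigenvalues of the discrete fractional Laplacian}

For $r>0$ let
\[
  h(r):=
  \begin{cases}
    r^\gamma, & \text{if }\alpha\ne2,\\
    r^2\max\{1,\log(1/r)\}, & \text{if }\alpha=2.
  \end{cases}
\]
This function is positive, continuous and increasing, and $h(\lambda r)/h(r)\to\lambda^\gamma$ as $r\to0$ for each $\lambda>0$. Note that $b_\alpha(n)=\kappa_\alpha n^{d/2}h(1/n)$.

\begin{lemma}\label{lem-symbol}
We have
\begin{equation}\label{eq-limit}
  \lim_{\theta\to o}\frac{\Lambda(\theta)}{h(\|\theta\|)}=\kappa_\alpha.
\end{equation}
Consequently, there is $c>0$ such that
\begin{equation}\label{eq-lower}
  \Lambda(\theta)\ge c\,h(\|\theta\|)
  \qquad\text{for all }\theta\in[-\tfrac12,\tfrac12]^d\setminus\{o\}.
\end{equation}
\end{lemma}

\begin{proof}
Given \eqref{eq-limit}, the ratio $\Lambda(\theta)/h(\|\theta\|)$ extends to a positive continuous function on the compact cube, which gives \eqref{eq-lower}. To prove \eqref{eq-limit}, put $r:=\|\theta\|$.

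\smallskip
\noindent\textit{Case $\alpha<2$.} By compactness of the unit sphere, it suffices to consider sequences $\theta\to o$ along which $\nu:=\theta/r$ converges to some $\nu_0$. For $y\in\R^d$, let $y_r$ be the nearest point of $r\Z^d$, which is unique for almost every $y$. Then
\[
  \frac{\Lambda(\theta)}{r^\alpha}
  =c^{(\alpha)}\int_{\{y:\,y_r\ne o\}}\frac{1-\cos(2\pi y_r\cdot\nu)}{\|y_r\|^{d+\alpha}}\dd y.
\]
We have $\|y-y_r\|\le\min\{\|y\|,\sqrt d\,r\}$, and $\|y_r\|\ge r$ if $y_r\ne o$. So $\|y\|/(1+\sqrt d)\le\|y_r\|\le2\|y\|$ on the domain of integration. The integrand is thus at most $C\min\{1,\|y\|^2\}\|y\|^{-d-\alpha}$, which is integrable. By dominated convergence, the limit is
\[
  c^{(\alpha)}\int_{\R^d}\frac{1-\cos(2\pi y\cdot\nu_0)}{\|y\|^{d+\alpha}}\dd y,
\]
and a rotation shows that this equals $\kappa_\alpha$.

\smallskip
\noindent\textit{Case $\alpha\ge2$.} Since $p$ is invariant under permutations and sign changes of the coordinates,
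\begin{equation}\label{eq-isotropy}
  \sum_{\|z\|\le R}p(z)(z\cdot\theta)^2=\frac{r^2}{d}\sum_{\|z\|\le R}p(z)\|z\|^2.
\end{equation}
If $\alpha>2$, then $p$ has a finite second moment, so $\Lambda$ is $C^2$ and Taylor's formula gives $\Lambda(\theta)=2\pi^2\sum_zp(z)(z\cdot\theta)^2+o(r^2)$. Now \eqref{eq-isotropy} with $R=\infty$ gives the claim.

If $\alpha=2$, we use $1-\cos t=t^2/2+O(t^4)$ and \eqref{eq-isotropy} for $\|z\|\le1/r$, and $0\le1-\cos t\le2$ for the other terms:
\[
  \Lambda(\theta)
  =\frac{2\pi^2c^{(2)}}{d}\,r^2\!\!\sum_{0<\|z\|\le1/r}\!\!\|z\|^{-d}
  +O\Big(r^4\!\!\sum_{0<\|z\|\le1/r}\!\!\|z\|^{2-d}+\sum_{\|z\|>1/r}\!\!\|z\|^{-d-2}\Big).
\]
By comparison with integrals, the first sum is asymptotic to $\omega_d\log(1/r)$ and the error term is $O(r^2)$. Hence $\Lambda(\theta)\sim\kappa_2r^2\log(1/r)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem-stab}}

As $s_0-1$ has zero sum, there is a real function $g$ with $L_ng=s_0-1$. Adding a constant, we may assume that $g\ge0=u_0$. Suppose that $u_t\le g$. Since $L_nf\le f$ whenever $f\ge0$,
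\[
  s_t-1=L_n(g-u_t)\le g-u_t.
\]
The right-hand side is non-negative, so $u_{t+1}=u_t+(s_t-1)^+\le g$. By induction, $u_\infty\le g$. The increments $(s_t-1)^+$ therefore tend to zero, that is, $s_0-L_nu_\infty\le1$. Both sides of this inequality have sum $n^d$, so they are equal. \qed

\subsection{Proof of Theorem~\ref{thm-main}}\label{subsec-main}

Adding a constant to the weights does not change $s_0$, so we assume $\E[\sigma(x)]=0$. Put
\[
  W_n(f):=n^{-d/2}\sum_{x\in\Z^d_n}\sigma(x)f(x/n),
  \qquad
  \xi_n(w):=W_n(\phi_{-w})=n^{d/2}\widehat\sigma(w).
\]
By independence, $\E|\xi_n(w)|^2=1$ for every $w\in\Z^d$.

\smallskip
\noindent\textbf{Step 1: the multiplier.} The integral of $\phi_{-w}$ over $B(\frac xn,\frac1{2n})$ is $n^{-d}\phi_{-w}(x/n)S(w/n)$, where
\[
  S(\theta):=\prod_{j=1}^d\frac{\sin(\pi\theta_j)}{\pi\theta_j}
\]
and a factor with $\theta_j=0$ is read as $1$. Hence $\widehat{\Xi^\alpha_n}(w)=b_\alpha(n)S(w/n)\widehat{u_\infty}(w)$. If $w\in n\Z^d\setminus\{o\}$, then $S(w/n)=0$. If $w\notin n\Z^d$, then $\Lambda(w/n)\widehat{u_\infty}(w)=\widehat\sigma(w)$ by Lemma~\ref{lem-stab} and \eqref{eq-symbol}. So for every $w\in\Z^d\setminus\{o\}$,
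\begin{equation}\label{eq-exact}
  \widehat{\Xi^\alpha_n}(w)=m_n(w)\,\xi_n(w),
  \qquad
  m_n(w):=S(w/n)\,\frac{\kappa_\alpha h(1/n)}{\Lambda(w/n)},
\end{equation}
with $m_n(w):=0$ for $w\in n\Z^d$.

For fixed $w\ne o$, we have $S(w/n)\to1$, and \eqref{eq-limit} gives
\begin{equation}\label{eq-pointwise}
  \lim_{n\to\infty}m_n(w)=\lim_{n\to\infty}\frac{h(1/n)}{h(\|w\|/n)}=\|w\|^{-\gamma}.
\end{equation}
Any $w\notin n\Z^d$ is congruent modulo $n$ to some $v\in\Z^d_n\setminus\{o\}$, and by \eqref{eq-lower},
\[
  \Lambda(w/n)=\Lambda(v/n)\ge c\,h(\|v\|/n)\ge c\,h(1/n).
\]
As $|S|\le1$, it follows that $M(w):=\sup_n|m_n(w)|$ is bounded in $w$. Since $4\varepsilon>d$,
\begin{equation}\label{eq-summable}
  \sum_{w\ne o}\|w\|^{-4\varepsilon}M(w)^2<\infty.
\end{equation}

\smallskip
\noindent\textbf{Step 2: low frequencies.} The weights satisfy $\E e^{it\sigma(x)}=\exp(-t^2/2+o(t^2))$ as $t\to0$. For a real trigonometric polynomial $f$, independence and the boundedness of $f$ give
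\[
  \E e^{iW_n(f)}
  =\exp\Big(-\frac1{2n^d}\sum_{x\in\Z^d_n}f(x/n)^2+o(1)\Big)
  \longrightarrow\exp\Big(-\frac12\int_{\T^d}f^2\Big)=\E e^{iW(f)}.
\]
Every real linear combination of the real and imaginary parts of finitely many $\xi_n(w)$ is of the form $W_n(f)$, and the same combination of the $\xi(w)$ is $W(f)$. By L\'evy's continuity theorem, $(\xi_n(w))_{0<\|w\|\le K}$ converges in law to $(\xi(w))_{0<\|w\|\le K}$ for each $K$. Let $\Pi_K$ be the projection onto these finitely many frequencies. By \eqref{eq-fgf}, \eqref{eq-exact}, \eqref{eq-pointwise} and Slutsky's lemma, $\Pi_K\Xi^\alpha_n$ converges in law to $\Pi_K\Xi^\gamma$.

\smallskip
\noindent\textbf{Step 3: high frequencies.} By \eqref{eq-exact}, for all $n$,
\[
  \E\|\Xi^\alpha_n-\Pi_K\Xi^\alpha_n\|^2_{\He}
  =\sum_{\|w\|>K}\|w\|^{-4\varepsilon}m_n(w)^2
  \le\sum_{\|w\|>K}\|w\|^{-4\varepsilon}M(w)^2=:\delta_K^2.
\]
The same bound holds for $\Xi^\gamma$, because $\|w\|^{-\gamma}\le M(w)$ by \eqref{eq-pointwise}. Thus, for every bounded $1$-Lipschitz function $G:\He\to\R$,
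\[
  \big|\E G(\Xi^\alpha_n)-\E G(\Xi^\gamma)\big|
  \le\big|\E G(\Pi_K\Xi^\alpha_n)-\E G(\Pi_K\Xi^\gamma)\big|+2\delta_K.
\]
As in the usual approximation argument \cite[Theorem~3.2]{Bil}, we let $n\to\infty$ and then $K\to\infty$. The first term vanishes by Step~2, and the second by \eqref{eq-summable}. By the portmanteau theorem, $\Xi^\alpha_n$ converges in law to $\Xi^\gamma$ in $\He$. \qed

\subsection{Proof of Proposition~\ref{prop-sharp}}

Suppose that $\varepsilon>\max\{\frac d4-\frac\gamma2,-\frac14\}$. The value of $\varepsilon$ entered Subsection~\ref{subsec-main} only through \eqref{eq-summable}, so we need only verify that condition. Fix $t$ with
\[
  \frac12<t<\min\Big\{1,\ 1+2\varepsilon,\ \frac{\gamma+2\varepsilon}{d}\Big\}.
\]
Let $w\notin n\Z^d$, and let $v\in\Z^d_n\setminus\{o\}$ be congruent to $w$, so that $|v_j|\le|w_j|$ for all $j$. Write $\langle a\rangle:=\max\{1,|a|\}$ and $\rho:=\prod_j\langle v_j\rangle/\langle w_j\rangle$. Every factor of $\rho$ is at most $1$, and $|\sin(\pi w_j/n)|\le\pi|v_j|/n$. Therefore
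\[
  |S(w/n)|\le\rho\le1,
  \qquad
  \|v\|\le\|w\|\le\sqrt d\,\|v\|/\rho.
\]
Using the lower bound on $\|w\|$ if $\varepsilon\ge0$ and the upper bound if $\varepsilon<0$, we get $\|w\|^{-2\varepsilon}|S(w/n)|\le C\|v\|^{-2\varepsilon}\rho^t$. Moreover, \eqref{eq-lower} and the definition of $h$ give
\[
  \frac{h(1/n)}{\Lambda(w/n)}\le C\frac{h(1/n)}{h(\|v\|/n)}\le C\|v\|^{-\gamma}(1+\log\|v\|).
\]
Since $dt<\gamma+2\varepsilon$ and $\langle v_j\rangle\le\|v\|$, we conclude that
\[
  \|w\|^{-2\varepsilon}|m_n(w)|\le C\big(\rho\|v\|^{-d}\big)^t\le C\prod_{j=1}^d\langle w_j\rangle^{-t}.
\]
The right-hand side does not depend on $n$, and it is square summable over $\Z^d$ because $t>\frac12$. This proves \eqref{eq-summable}.

For the other values of $\varepsilon$, one of the fields lies outside $\He$. Suppose that $\varepsilon\le\frac d4-\frac\gamma2$. Taking one $w$ from each pair $\pm w$, the variables $|\xi(w)|^2$ are independent exponentials of mean one. So
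\[
  \E\exp\big(-\|\Xi^\gamma\|^2_{\He}\big)=\prod_{\{w,-w\}}\big(1+2\|w\|^{-4\varepsilon-2\gamma}\big)^{-1}=0,
\]
and $\Xi^\gamma\notin\He$ almost surely.

Finally, suppose that $\varepsilon\le-\frac14$. With probability tending to one the weights are not all equal, and then $\xi_n(v)\ne0$ for some $v\in\Z^d_n\setminus\{o\}$. Choose $j$ with $v_j\ne0$. Along $w=v+kne_j$, $k\ge1$, formula \eqref{eq-exact} shows that $|\widehat{\Xi^\alpha_n}(w)|$ is a fixed positive multiple of $1/|w_j|$. As $\sum_kk^{-4\varepsilon-2}=\infty$, we have $\Xi^\alpha_n\notin\He$. \qed

\end{document}
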